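\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\M}{{\mathrm M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Norm}{\operatorname{Norm}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

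\begin{document}

\title[Abelian surfaces over $\Q$ as Jacobians]{At most two genus two curves over $\Q$ have the same Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Principal polarizations, unpolarized Jacobians, Weil restriction, quaternion orders, rational isogenies}

\begin{abstract}
We count the principal polarizations on all abelian surfaces over $\Q$. We prove that such a surface is the Jacobian of at most two curves over $\Q$ and has at most four principal polarizations up to isomorphism. Both bounds are attained, and up to quadratic twist exactly twelve surfaces have more than two principal polarizations. This removes the hypothesis of $\GL_2$-type from a theorem of Gonz\'alez, Gu\`ardia and Rotger. For surfaces of $\GL_2$-type we also find a case missing from that theorem, and we determine when it occurs.
\end{abstract}

\maketitle

\section{Introduction}

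Let $A$ be an abelian surface over a number field $k$. A principal polarization on $A$ is called \emph{split} if over $\bar k$ it is the product polarization of two elliptic curves. By the theorems of Weil and Torelli, the other principal polarizations correspond to the genus two curves with Jacobian $A$. Following \cite{GGR}, we write $\pi(A)$ for the number of principal polarizations on $A$, $\sigma(A)$ for the number of split ones, and $\tau(A)$ for the number of curves whose unpolarized Jacobian is isomorphic to $A$. All objects and isomorphisms are defined over $k$, and we count up to isomorphism. Thus $\pi(A)=\tau(A)+\sigma(A)$.

These numbers are unbounded when $k$ varies. They were computed over algebraically closed fields for products of elliptic curves by Hayashida \cite{Ha}, Lange \cite{La} and Kani \cite{Ka2}, and for surfaces with quaternionic multiplication by Rotger \cite{Ro}. Over $\Q$, Gonz\'alez, Gu\`ardia and Rotger \cite[Theorem 1.1]{GGR} proved that $\pi(A)\le2$ when $A$ is of $\GL_2$-type, that is, when $\End_\Q A$ is an order in a quadratic field, and they gave an example with $\tau(A)=2$. Infinite families with $\tau(A)\ge 2$ were constructed by Howe \cite{Ho} and Abdellatif \cite{Ab}.

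Our purpose is to settle the problem over $\Q$ with no assumption on $A$. The main result is the following.

\begin{theorem}\label{main}
Let $A$ be an abelian surface over $\Q$.
\begin{enumerate}
\item We have $\tau(A)\le2$ and $\sigma(A)\le2$, and all nine pairs $(\tau,\sigma)$ allowed by these bounds occur. In particular, no three pairwise nonisomorphic genus two curves over $\Q$ have $\Q$-isomorphic Jacobians.
\item We have $\pi(A)\le2$ unless $A$ is a quadratic twist of one of the twelve surfaces below. Here $E$ and $E'$ are elliptic curves over $\Q$ related by a cyclic isogeny of degree $n$ over $\Q$.
\end{enumerate}
\begin{center}
\begin{tabular}{|l|c|}
\hline
$A$ & $(\tau,\sigma)$\\ \hline
$E\times E'$, \ $n=15,\ 21$ & $(2,2)$\\
$E\times E'$, \ $n=11$ (without CM), $17$ & $(2,1)$\\
$\Res_{\Q(\sqrt{-7})/\Q}E$, \ $j(E)=255^3$ & $(2,1)$\\
$E\times E'$, \ $n=11$ (with CM), $14,\ 19,\ 27,\ 43,\ 67,\ 163$ & $(1,2)$\\ \hline
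\end{tabular}
\end{center}
\end{theorem}

Section \ref{comm} treats commutative endomorphism rings. For a surface of $\GL_2$-type with $\pi(A)=2$, it is asserted in \cite[Theorem 1.1]{GGR} that $(\tau,\sigma)$ is $(2,0)$ or $(1,1)$. In fact $(0,2)$ also occurs, and Theorem \ref{rm} gives an exact criterion for each of the three cases.

In section \ref{square} we study the remaining surfaces, which are isogenous to the square of an elliptic curve. They are described by the following constructions. Let $\phi:E\to E'$ be a cyclic isogeny of degree $n\ge1$ over $k$. We say that $E\times E'$ is \emph{of type $\cE_n$}. Let $\psi:E[2]\to E'[2]$ be an isomorphism of Galois modules. We say that the quotient of $E\times E'$ by the graph of $\psi$ is \emph{of type $\cF_n$} if the endomorphism $\psi^{-1}\phi$ of $E[2]$ is nonscalar of trace zero, and \emph{of type $\cG_n$} if $\psi^{-1}\phi$ has order three. In the last case $n$ is odd.

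\begin{theorem}\label{structure}
Let $k$ be a number field with a real embedding, and let $A/k$ be isogenous over $k$ to the square of an elliptic curve. Then $A$ is principally polarizable over $k$ if and only if it is of type $\cE_n$, $\cF_n$ or $\cG_n$ for some $n$. The type is unique, and it determines $\End_kA$ and $\pi(A)$.
\end{theorem}

In section \ref{rational} we show that exactly $36$ types occur over $\Q$, and we compute $\tau$ and $\sigma$ for every surface of these types. This proves Theorem \ref{main}. It also describes all pairs of genus two curves over $\Q$ with the same Jacobian.

\begin{corollary}\label{pairs}
An abelian surface $A/\Q$ is the Jacobian of two nonisomorphic curves over $\Q$ if and only if one of the following holds.
\begin{enumerate}
\item $A$ is principally polarizable and is not a Weil restriction of an elliptic curve, and $\End_\Q A$ is a real quadratic order with no unit of norm $-1$.
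\item $A$ is of type $\cF_2$, $\cF_3$, $\cF_4$, $\cF_5$, $\cF_9$, $\cG_3$ or $\cG_7$ and is not a Weil restriction of an elliptic curve.
\item $A$ is a quadratic twist of one of the five surfaces in the first three rows of the table in Theorem \ref{main}.
\end{enumerate}
\end{corollary}

The last section contains examples. They include counterexamples to the assertion of \cite{GGR} mentioned above, and a surface with $\tau=4$ over a real quadratic field.

The idea of producing two polarizations by gluing isogenous elliptic curves along their $2$-torsion is Howe's. The first family of \cite{Ho} is of type $\cF_2$, and the three families of \cite{Ab} are of types $\cG_3$, $\cF_4$ and $\cG_7$. For type $\cE_n$, our count of polarizations by binary lattices is essentially that of \cite{Ha}, \cite{La} and \cite{Ka2}.

\section{Abelian surfaces with commutative endomorphism ring}\label{comm}

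\subsection{Polarizations and endomorphisms}

Throughout, $k\subset\R$ is a number field and $G_k$ is its absolute Galois group. A polarization on $A$ over $k$ is an ample class in $\NS(A_{\bar k})^{G_k}$. For a quadratic extension $K/k$ we denote the nontrivial automorphism by $s$.

We use the following standard facts; see \cite[Theorem 2.3, Corollary 2.6, Theorem 3.1]{GGR}. A principal polarization $\theta_0$ over $k$ identifies $\NS(A_{\bar k})^{G_k}$ with the Rosati-symmetric elements of $\End_kA$. The isomorphism classes of principal polarizations then correspond to the totally positive symmetric units $\beta$, modulo $\beta\sim u^*\beta u$ for $u\in(\End_kA)^*$. A principally polarized surface over $k$ is the Jacobian of a curve over $k$, a product of two elliptic curves over $k$, or the Weil restriction of an elliptic curve over a quadratic extension, in each case with its natural polarization.

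A principal polarization $\theta$ is split if and only if some $F\in\NS(A_{\bar k})$ satisfies $F^2=0$ and $F\cdot\theta=1$ (see \cite{Ka1}). In that case $F$ and $\theta-F$ are the classes of the two elliptic factors, and this unordered pair is unique. In particular, the three possibilities above exclude one another.

\begin{lemma}\label{easy}
Let $A/k$ be a principally polarizable abelian surface which is not isogenous over $k$ to the square of an elliptic curve. If $\End_kA$ is a real quadratic order whose fundamental unit $\varepsilon>1$ has norm $1$, then $\pi(A)=2$, and the two classes correspond to $1$ and $\varepsilon$. Otherwise $\pi(A)=1$.
\end{lemma}

\begin{proof}
The algebra $\Q\otimes\End_kA$ acts faithfully on the plane in $H_1(A(\C),\Q)$ fixed by complex conjugation. It is therefore a semisimple subalgebra of $\M_2(\Q)$, and by hypothesis a proper one. If it is $\Q$, $\Q\times\Q$ or an imaginary quadratic field, the only totally positive symmetric unit is $1$. If it is a real quadratic field, we are counting totally positive units modulo squares of units, as in \cite[Corollary 3.4]{GGR}.
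\end{proof}

\subsection{Split polarizations on surfaces of $\GL_2$-type}

\begin{theorem}\label{rm}
Let $A/\Q$ be a principally polarizable abelian surface such that $R=\End_\Q A$ is a real quadratic order whose fundamental unit $\varepsilon>1$ has norm $1$. If $A$ is not a Weil restriction of an elliptic curve, then $(\tau,\sigma)=(2,0)$.

Suppose that $A\simeq\Res_{K/\Q}E$. Then $R=\Z[\sqrt n]$, where $n$ is the least degree of an isogeny $E^s\to E$ over $K$. Write $\varepsilon=a+b\sqrt n$. We have $(\tau,\sigma)=(0,2)$ if
\begin{itemize}
\item[(i)] $b$ is even, or
\item[(ii)] $j(E)\in\Q$ and $E_{\bar\Q}$ has complex multiplication by an order of odd discriminant.
\end{itemize}
Otherwise $(\tau,\sigma)=(1,1)$.
\end{theorem}

\begin{proof}
As $A$ is simple over $\Q$, the first assertion follows from Lemma \ref{easy}. Let $A=\Res_{K/\Q}E$. Then $R=\End_KE\oplus\Hom_K(E^s,E)$ as a group, and $\End_KE$ is a subring. Since $R$ is real quadratic, $\End_KE=\Z$ and $\Hom_K(E^s,E)=\Z\mu$, where $\mu$ is cyclic of degree $n$. The endomorphism of $A$ defined by $\mu$ has square $\mu\mu^s=\pm n$. Hence the sign is $+$, $n$ is not a square, and $R=\Z[\sqrt n]$.

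Let $H=\Hom_{\bar\Q}(E^s,E)$, with the quadratic form $\deg$. The natural polarization $\theta_0$ identifies $\NS(A_{\bar\Q})$ with the matrices $\mat{x}{h}{\hat h}{y}$, where $x,y\in\Z$ and $h\in H$. We write these as triples, so that
$$(x,y,h)^2=2(xy-\deg h).$$
The Galois invariant classes are the $(x,x,z\mu)$ with $x,z\in\Z$. The two principal polarizations are $\theta_0=(1,1,0)$ and $\theta=(a,a,b\mu)$, and we must decide when $\theta$ is split.

If $\theta=F+F'$ is split, some Galois element exchanges $F$ and $F'$, because $A$ is simple over $\Q$. So $\delta=F-F'$ is orthogonal to all invariant classes, $\delta^2=-2$, and $\theta+\delta$ is divisible by $2$. Conversely, if $\delta$ has these three properties, the class $F=(\theta+\delta)/2$ shows that $\theta$ is split. The first two properties say that
$$\delta=(x,-x,h),\qquad h\perp\mu,\qquad x^2+\deg h=1 .$$

Suppose that $h=0$ and $x=\pm1$. Since $\mu$ is primitive in $H$, the class $\theta+\delta$ is divisible by $2$ if and only if $a$ is odd and $b$ is even. As $a^2-nb^2=1$, this is condition (i).

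Suppose that $x=0$. Then $h$ is an isomorphism, so $j(E)\in\Q$. If $\theta+\delta$ is divisible by $2$, then $(1+b\mu h^{-1})/2$ is an endomorphism of $E_{\bar\Q}$ of trace $1$, and (ii) holds.

It remains to prove that $\theta$ is split when (ii) holds and $b$ is odd. Let $O=\End E_{\bar\Q}$ have discriminant $-d$, and identify $H$ isometrically with $O$. The group $G_K$ acts on $H$ by isometries with fixed lattice $\Z\mu$, so some element acts as the reflection fixing $\mu$. A reflection of $O$ has the form $\alpha\mapsto\zeta\bar\alpha$ with $\zeta\in O^*$. Since $d\neq4$, we have $\zeta=\pm\eta^2$ with $\eta\in O^*$. After changing the identification by $\eta$, the reflection is $\alpha\mapsto\pm\bar\alpha$. Its fixed lattice is $\Z$ or $\Z\sqrt{-d}$. As $n\ne1$, we get $\mu=\pm\sqrt{-d}$ and $n=d$. Now $a^2=1+db^2$ is even and $1+b\mu\in2O$, so $\delta=(0,0,1)$ has the three properties.
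\end{proof}

\section{Abelian surfaces isogenous to a square}\label{square}

\subsection{Lattices in $\M_2(\Q)$}

Let $B=\M_2(\Q)$ and $\bar x=\tr x-x$. The bilinear form attached to the determinant is $\langle x,y\rangle=\tr(x\bar y)$, and $L^\#$ denotes the dual of a lattice $L$ for this form. The reduced discriminant of an order $\cO$ is the positive integer $D$ with $D^2=[\cO^\#:\cO]$. A subscript $p$ on a lattice denotes its $p$-adic completion, and a hat denotes the tensor product with $\widehat\Z$.

Fix an elliptic curve $E_0/k$. Since $k$ is real, $\End_kE_0=\Z$. Choose a basis of $V=H_1(E_0(\C),\Q)$, and let $\rho:G_k\to\widehat B^*$ be the representation on $\widehat V$. The image $\iota$ of complex conjugation lies in $B$ and has eigenvalues $1$ and $-1$.

We identify $H_1(E_0^2(\C),\Q)=V^2$ with $B$ by columns. Then $G_k$ acts on $\widehat B$ by left multiplication, and $\Q\otimes\End_kE_0^2$ is $B$ acting by right multiplication. A lattice $L\subset B$ such that $\widehat L$ is $G_k$-stable defines an abelian surface $A_L/k$. Every surface isogenous to $E_0^2$ over $k$ arises in this way, and
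$$\Hom_k(A_L,A_{L'})=\{g\in B: Lg\subset L'\}.$$
A change of basis of $V$ replaces $L$ by $gL$ and $\rho$ by $g\rho g^{-1}$.

The Riemann forms of the classes in $\Q\otimes\NS((A_L)_{\bar k})^{G_k}$ are the forms $\sum h_{ij}\det(x_i,y_j)$, where $(h_{ij})$ is a symmetric rational matrix and $x_i$, $y_j$ are the columns of $x,y\in B$. These are exactly the forms
$$\Phi_\nu(x,y)=\langle x\nu,y\rangle,\qquad \nu\in B,\quad\tr\nu=0,$$
and $\det(h_{ij})=\det\nu$. Hence one of $\pm\Phi_\nu$ is a principal polarization on $A_L$ if and only if
\begin{equation}\label{pp}
\det\nu>0\qquad\text{and}\qquad L\nu=L^\#.
\end{equation}
The pull-back of $\Phi_\nu$ by $u\in B$ is $\Phi_{u\nu\bar u}$.

The next lemma is a case of Brandt's criterion for the invertibility of quaternion lattices (cf.\ \cite{Kap}). We give a direct proof.

\begin{lemma}\label{principal}
Let $M\subset \M_2(\Q_p)$ be a lattice such that $M^\#=M\nu$ for some invertible $\nu$. Then $Mx^{-1}$ is an order for some invertible $x\in M$.
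\end{lemma}

\begin{proof}
Choose $x\in M$ with $\det x$ of least valuation, and replace $M$ by $Mx^{-1}$ and $\nu$ by $x\nu\bar x$. Now $1\in M$ and $\det M\subset\Z_p$, so every element of $M$ has integral trace and determinant. Put $D=1/\det\nu$. The quadratic form $D\det$ is integral on $M^\#=M\nu$. The Gram determinants of $M^\#$ and $M$ have product $1$ and quotient $D^{-4}$ up to units, so that of $M^\#$ is $D^{-2}$ times a unit.

Let $e_0=1,e_1,e_2,e_3$ be a basis of $M$, with dual basis $f_0,\dots,f_3$. Then $f_1,f_2,f_3$ have trace zero, and the coefficient of $f_0$ in $1$ is $\langle1,1\rangle=2$. So the Gram determinant of $1,f_1,f_2,f_3$ is $4D^{-2}$ times a unit. This determinant equals $4\tr(f_1f_2f_3)^2$. Indeed, $\tr(f_1f_2f_3)$ is an alternating trilinear form on matrices of trace zero, and the identity holds for the basis $\mat0100$, $\mat0010$, $\mat100{-1}$. Thus $D\tr(f_1f_2f_3)$ is a unit.

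Let $\{i,j,l\}=\{1,2,3\}$. The element $Df_if_j$ is orthogonal to $f_i$ and $f_j$, so
$$Df_if_j=\alpha+\beta e_l,\qquad \alpha\in\Q_p,\quad \beta=\pm D\tr(f_1f_2f_3)\in\Z_p^*.$$
It has integral trace $-D\langle f_i,f_j\rangle$ and integral determinant. Since $\beta e_l$ is also integral over $\Z_p$, we get $\alpha\in\Z_p$. Therefore $M$ is spanned by $1$, $Df_1f_2$, $Df_2f_3$ and $Df_3f_1$. For all $i,j,m\in\{1,2,3\}$, the scalars $Df_j^2$ and $Df_if_j+Df_jf_i$ lie in $\Z_p$, and
$$(Df_if_j)(Df_jf_m)=(Df_j^2)(Df_if_m).$$
It follows that $M$ is closed under multiplication.
\end{proof}

\subsection{The three families of orders}

For $n\ge1$ we define the orders
\begin{align*}
\cE_n&=\left\{\mat{a}{b}{nc}{d}: a,b,c,d\in\Z\right\},\\
\cF_n&=\left\{\mat{a}{b}{nc}{d}\in\cE_n: a\equiv d,\ b\equiv c \pmod 2\right\},\\
\cG_n&=\left\{\mat{a}{b}{nc}{d}\in\cE_n: b\equiv c\equiv a+d \pmod 2\right\}\qquad(n\text{ odd}).
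\end{align*}
The order $\cF_n$ is generated by $\diag(1,-1)$ and $\mat01n0$, and $\cG_n$ is the preimage in $\cE_n$ of the subfield $\F_4\subset\M_2(\F_2)$. The reduced discriminants are $n$, $4n$ and $4n$. Only the $\cE_n$ contain nontrivial idempotents, and only in the $\cF_n$ are all traces even. So these orders are pairwise nonisomorphic.

If an order $\cO$ satisfies $\det\widehat\cO^*=\widehat\Z^*$, strong approximation \cite[Chapter 28]{Vo} gives
\begin{equation}\label{sa}
\widehat B^*=\widehat\cO^*B^*.
\end{equation}
This applies to every order containing $\iota$, because $\det\Z_p[\iota]^*=\Z_p^*$ for all $p$.

The orders with locally principal dual are the Gorenstein orders (see \cite{Br}). Few of them contain an element such as $\iota$.

\begin{lemma}\label{orders}
Let $\cO\subset B$ be an order containing $\iota$. Suppose that for every $p$ we have $\cO_p^\#=\cO_p\nu_p$ for some $\nu_p$. Then $\cO$ is conjugate to $\cE_n$, $\cF_n$ or $\cG_n$ for some $n$.
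\end{lemma}

\begin{proof}
By \eqref{sa} it suffices to prove local conjugacy. The completion at $p$ of each of our orders depends only on its family and on the $p$-part of $n$, and at odd $p$ the three families agree. If $\cO_p$ contains a nontrivial idempotent, we may take it to be $\diag(1,0)$, and then $\cO_p$ is conjugate to some $\cE_{p^r}\otimes\Z_p$ by a diagonal matrix. This settles odd $p$, where $(1+\iota)/2\in\cO_p$. Let $p=2$.

Suppose that some $x\in\cO_2$ has odd trace. If $\det x$ is even, Hensel's lemma gives a nontrivial idempotent in $\Z_2[x]$. Otherwise $U=\Z_2[x]$ is the ring of integers of the unramified quadratic extension of $\Q_2$. Choose $e$ with $e^2=1$ and $eu=\bar ue$ for $u\in U$. For $u,u'\in\Q_2U$, the commutator of $x$ with $u+u'e$ is $(x-\bar x)u'e$, and $x-\bar x$ is a unit. Hence $\cO_2=U\oplus2^rUe$ for some $r\ge0$. Write $1+\iota=u+2^ru'e$ with $u,u'\in U$. Taking the determinant and the trace gives $u\bar u=4^ru'\bar u'$ and $u+\bar u=2$. Thus $u\in2^rU$ and $r\le1$. For $r=0$ the order is maximal, and for $r=1$ it is conjugate to $\cG_1\otimes\Z_2$.

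Suppose now that all traces in $\cO_2$ are even, and conjugate so that $\iota=\diag(1,-1)$. The diagonal part of $x\in\cO_2$ is $\frac12\tr(x)+\frac12\tr(\iota x)\iota$, which lies in $\Z_2[\iota]$. So $\cO_2=\Z_2[\iota]\oplus P$, where $P$ is a $\Z_2[\iota]$-lattice of antidiagonal matrices. Such a lattice is either free of rank one or stable under the maximal order $\Z_2\times\Z_2$.

In the first case, after a diagonal conjugation $P$ has a generator $\mat01{2^r}0$ with $r\ge0$, and $\cO_2=\cF_{2^r}\otimes\Z_2$. In the second case, after a diagonal conjugation $\cO_2$ is the set of elements of even trace in $\cE_{2^r}\otimes\Z_2$, where $r\ge1$ since $\cO_2$ is a ring. Its reduced discriminant is $2^{r+1}$, so $\det\nu_2$ has valuation $-r-1$. But on
$$\cO_2^\#=\tfrac12\Z_2[\iota]\oplus2^{-r}P$$
the determinant has valuation at least $-\max(2,r)$. Hence $r=1$. Then $\cO_2$ is the preimage in $\M_2(\Z_2)$ of $\F_2[g]$ for an element $g\in\GL_2(\F_2)$ of order two, and so it is conjugate to $\cF_1\otimes\Z_2$.
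\end{proof}

\begin{proposition}\label{types}
A principally polarizable surface isogenous to $E_0^2$ over $k$ is isomorphic, for a suitable basis of $V$, to $A_\cO$ with $\cO=\cE_n$, $\cF_n$ or $\cG_n$. For each of these orders, the surfaces $A_\cO$ obtained as $E_0$ and the basis vary are exactly the surfaces of type $\cO$. They satisfy $\End_kA_\cO\simeq\cO$.
\end{proposition}

\begin{proof}
Let $L$ satisfy \eqref{pp}, and let $\cO=\{x\in B:xL\subset L\}$ be its left order. It contains $\iota$. By Lemma \ref{principal}, $L_p=\cO_px_p$ for some $x_p$, and then $\cO_p^\#=\cO_px_p\nu\bar x_p$. By \eqref{sa}, $L=\cO g$ with $g\in B^*$, so $A_L\simeq A_\cO$. Lemma \ref{orders} now gives the first assertion. The endomorphism ring of $A_\cO$ is the opposite ring of $\cO$, which is isomorphic to $\cO$ by $x\mapsto\bar x$.

The columns of $\cE_n$ run over $\Z\oplus n\Z$ and $\Z^2$. If $\rho(G_k)\subset\widehat\cO^*$, these lattices define elliptic curves $E$ and $E'$ over $k$, and their inclusion is a cyclic isogeny $\phi$ of degree $n$. Thus $A_{\cE_n}=E\times E'$, and every cyclic isogeny arises from a suitable basis.

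Let $\cO=\cF_n$ or $\cG_n$. Then $A_\cO$ is the quotient of $E\times E'$ by the subgroup $\cO/2\cE_n$ of $\cE_n/2\cE_n=E[2]\times E'[2]$. In the coordinates $(a,c)$ and $(b,d)$, this subgroup is the graph of $\psi(a,c)=(c,a)$ for $\cF_n$, and of $\psi(a,c)=(c,a+c)$ for $\cG_n$. Since $\phi(a,c)=(a,nc)$, the surface has the stated type.

Conversely, any $\psi$ allowed in the definition of the types takes this form after a change of basis by $\cE_n^*$. For odd $n$ this holds because $\cE_n^*\to\GL_2(\F_2)$ is onto. For even $n$ the condition on $\psi$ is $\psi(0,1)=(1,0)$, and the two isomorphisms satisfying it are exchanged by $\mat1101$.
\end{proof}

\subsection{Counting the principal polarizations}

By a \emph{binary lattice of determinant $n$} we mean a free $\Z$-module $\Lambda$ of rank two with a positive definite integral symmetric bilinear form of determinant $n$, whose Gram matrix has coprime entries. It is \emph{odd} if some vector has odd norm. Let $\ell(n)$ be the number of isometry classes of these lattices.

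\begin{proposition}\label{count}
Let $A/k$ be of type $\cE_n$, $\cF_n$ or $\cG_n$, and let $\Lambda$ run over the binary lattices of determinant $n$.
\begin{itemize}
\item[(i)] For type $\cE_n$, we have $\pi(A)=\ell(n)$. The product polarizations over $k$ correspond to the lattices with an orthogonal basis.
\item[(ii)] For type $\cF_n$ with $n$ even, we have $\pi(A)=2\ell(n)$.
\item[(iii)] For type $\cF_n$ with $n$ odd, $\pi(A)$ is the number of isometry classes of pairs $(\Lambda,v)$, where $v\in\Lambda/2\Lambda$ is nonzero of even norm.
\item[(iv)] For type $\cG_n$, $\pi(A)$ is the number of isometry classes of odd lattices $\Lambda$ with a cyclic ordering of the nonzero elements of $\Lambda/2\Lambda$.
\end{itemize}
In cases {\rm(ii)--(iv)} there is no product polarization over $k$.
\end{proposition}

\begin{proof}
Write $A=A_\cO$, and let $D$ be the reduced discriminant of $\cO$. Condition \eqref{pp} says that $\tr(\nu\cO)\subset\Z$ and $\det\nu=1/D$. Since $u\nu\bar u=\pm u\nu u^{-1}$ for $u\in\cO^*$, we must count such $\nu$ of trace zero up to sign and conjugation by $\cO^*$.

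For $\cO=\cE_n$ the solutions, up to sign, are
\begin{equation}\label{nu}
\nu=\begin{pmatrix}z&x/n\\-y&-z\end{pmatrix},\qquad x,y,z\in\Z,\quad xy-nz^2=1,\quad x>0 .
\end{equation}
Give $\Lambda=\Z^2$ the norm $q_\nu(v)=n\,|\det(\nu v,v)|$. Its Gram matrix is $\mat{ny}{nz}{nz}{x}$, so $\Lambda$ is a binary lattice of determinant $n$, and its dual satisfies $n\Lambda^\vee=\Z\oplus n\Z$. Conjugating $\nu$ by $u\in\cE_n^*$ replaces $q_\nu$ by $q_\nu\circ u^{-1}$.

Conversely, for any binary lattice of determinant $n$, the group $\Lambda/n\Lambda^\vee$ is cyclic of order $n$. So there are bases in which $n\Lambda^\vee=\Z\oplus n\Z$. These bases form one orbit under $\cE_n^*$, and in each of them the Gram matrix has the above shape. Hence $\pi(A)=\ell(n)$, and the stabilizer of $\pm\nu$ in $\cE_n^*$ is the isometry group of $\Lambda$.

A principal polarization is a product over $k$ if and only if it is preserved by $2e-1$ for a nontrivial idempotent $e\in\cO$. For $\cE_n$ this means that $\Lambda$ is the orthogonal sum of $e\Lambda$ and $(1-e)\Lambda$. The projections of any orthogonal decomposition of $\Lambda$ preserve $n\Lambda^\vee$, so they lie in $\cE_n$. This proves (i). The last assertion holds because $\cF_n$ and $\cG_n$ have no nontrivial idempotents.

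Now let $\cO=\cF_n$ or $\cG_n$. Since $2\cE_n\subset\cO$ and $D=4n$, the solutions are the $\pm\nu/2$ with $\nu$ as in \eqref{nu} and $\tr(\nu\cO)\subset2\Z$. We have
$$\tr\left(\nu\mat{a}{b}{nc}{d}\right)=z(a-d)+xc-yb.$$
So the extra condition is that $x+y$ is even for $\cF_n$, and that $x+y+z$ is even for $\cG_n$.

If $n$ is even, then $x$ and $y$ are odd and the condition always holds. The group $\cF_n^*$ has index two in $\cE_n^*$. It consists of the elements which act trivially on both or on neither of $\Lambda/2\Lambda$ and $n\Lambda^\vee/2n\Lambda^\vee$. An isometry acts on these two groups by dual maps, so it lies in $\cF_n^*$. Every $\cE_n^*$-orbit therefore splits in two, which gives (ii).

If $n$ is odd, then $\cF_n^*$ and $\cG_n^*$ are the preimages, under the surjection $\cE_n^*\to\GL_2(\F_2)$, of the stabilizer of $(1,1)$ and of the subgroup of order three. Modulo $2$ we have $x+y\equiv q_\nu(1,1)$ and $x+y+z\equiv(1+x)(1+y)$. The latter is even exactly when $\Lambda$ is odd. This gives (iii) and (iv).
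\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Combine Propositions \ref{types} and \ref{count}. Every surface of one of the three kinds is principally polarizable, since $(x,y,z)=(1,1,0)$ satisfies all the conditions above. The type is unique because the orders are pairwise nonisomorphic.
\end{proof}

\begin{corollary}
Let $k$ be a number field with a real embedding. Then $\pi$ is bounded on the abelian surfaces over $k$ if and only if the degrees of the cyclic isogenies of elliptic curves over $k$ are bounded.
\end{corollary}

\begin{proof}
In Proposition \ref{count} we always have $\pi(A)\le3\ell(n)$, and all other surfaces have $\pi\le2$. Conversely, $\pi(E\times E')=\ell(n)$ is at least half the class number $h(-4n)$, which tends to infinity with $n$.
\end{proof}

\section{Abelian surfaces over $\Q$}\label{rational}

\subsection{The types that occur}

We use the classification of rational isogenies by Mazur \cite{Maz} and Kenku \cite{Ke}; the points involved are listed in \cite{LR}. The degrees of the cyclic isogenies over $\Q$ form the set
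$$S=\{1,2,\dots,19,\ 21,\ 25,\ 27,\ 37,\ 43,\ 67,\ 163\}.$$
We also need the following facts about the noncuspidal rational points of $X_0(n)$.
\begin{itemize}
\item[(a)] For $n=11,17,19,21,37,43,67,163$, they all have $j<1728$.
\item[(b)] For $n=14$ there are two, with $j=-15^3$ and $j=255^3$. They are exchanged by the Fricke involution.
\item[(c)] For $n=14,15,17,19,21,27,43,67,163$, they form a single orbit under the Atkin--Lehner involutions. For $n=11$ there are two orbits, one with and one without complex multiplication. None of these points has $j=0$ or $1728$.
\end{itemize}

Elliptic curves with square discriminant and a rational isogeny have been classified by Gonz\'alez-Jim\'enez \cite{GJ}. The discriminant conditions in the next proof also appear in \cite{Ho} and \cite{Ab}, and the latter discusses their failure in higher degree. We include the short computation that we need.

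\begin{proposition}\label{list}
The types which occur over $\Q$ are $\cE_n$ for $n\in S$, $\cF_n$ for $n=1,2,3,4,5,7,9$, and $\cG_n$ for $n=1,3,7$.
\end{proposition}

\begin{proof}
The case of $\cE_n$ is clear. Let $\phi:E\to E'$ be cyclic of degree $n\in S$, and let $\Delta$, $\Delta'$ be the discriminants of $E$, $E'$. When $X_0(n)$ has genus zero, let $t$ be the Hauptmodul of \cite{Mai}. The ranks and torsion groups quoted below are from \cite{Cr}.

\emph{Type $\cF_n$, $n$ odd.} A suitable $\psi$ exists if and only if the Galois action on $E[2]$ commutes with an element of order two. This means that $E$ has a rational point of order two, which is possible exactly when $2n\in S$. So $n=1,3,5,7,9$.

\emph{Type $\cF_n$, $n$ even.} Here $\psi$ must send the nonzero point of $E[2]\cap\ker\phi$ to that of $\phi(E[2])$. Both points are rational, so $\psi$ is Galois equivariant if and only if $\Delta'/\Delta$ is a square. If $n=14$, then (b) shows that $\Delta$ and $\Delta'$ have opposite signs. An isogeny of odd degree preserves the discriminant up to squares, so $n=18$ reduces to $n=6$.

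Up to squares, $\Delta'/\Delta$ is the value of the modular unit $r_n=n^{12}\Delta(nz)/\Delta(z)$ at the point of $X_0(n)$ defined by $\phi$. We have $r_2=t$ and $r_4=t^3$, so $\cF_2$ and $\cF_4$ occur. The other cases are as follows, where $t=\kappa q+O(q^2)$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|l|l|c|}
\hline
n&\kappa&r_n&f_n(t)&N\\ \hline
6&72&t^5(t+9)(t+8)^{-1}&t(t+8)(t+9)&24\\
8&32&t^7(t+8)(t+4)^{-1}&t(t+4)(t+8)&32\\
10&20&t^9(t+5)^3(t+4)^{-3}&t(t+4)(t+5)&40\\
12&12&t^{11}(t+4)(t+6)^2(t+2)^{-2}(t+3)^{-1}&t(t+3)(t+4)&48\\
16&8&t^{15}(t+4)^3(t+2)^{-3}&t(t+2)(t+4)&64\\ \hline
\end{array}
$$
Each formula for $r_n$ is checked by comparing leading coefficients and divisors; the divisor is read from the denominators of $j(z)$ and $j(nz)$ in \cite{Mai}. If $r_n(t)$ is a square, we obtain a rational point on $y^2=f_n(t)$. This elliptic curve has conductor $N$ and Mordell--Weil group $(\Z/2\Z)^2$. All its rational points lie over cusps, so these five values of $n$ do not occur.

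\emph{Type $\cG_n$.} A suitable $\psi$ exists if and only if the Galois action on $E[2]$ commutes with an element of order three, that is, if and only if $\Delta$ is a square. In that case $j-1728=c_6^2/\Delta$ is a square, which excludes the values of $n$ in (a). On $X_0(n)$ the function $j-1728$ is given by
$$
\begin{array}{ll}
n=3:&(t^2+18t-27)^2/t,\\
n=5:&(t^2+22t+125)(t^2+4t-1)^2/t,\\
n=7:&(t^4+14t^3+63t^2+70t-7)^2/t,\\
n=13:&(t^2+6t+13)(t^6+10t^5+46t^4+108t^3+122t^2+38t-1)^2/t .
\end{array}
$$
For $n=9$ one substitutes $t(t^2+9t+27)$ for $t$ in the first line. The squared factors have no rational roots. So for $n=5,9,13$ we would get a rational point with $t\neq0$ on, respectively,
$$y^2=t(t^2+22t+125),\quad y^2=t(t^2+9t+27),\quad y^2=t(t^2+6t+13).$$
These curves have conductors $20$, $36$, $52$ and Mordell--Weil group $\Z/2\Z$, so there is no such point. This also excludes $n=15,25,27$. For $n=3$ and $7$ we can take $t$ to be a nonzero square, and the resulting curves serve for $n=1$ as well.
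\end{proof}

\subsection{Weil restrictions}

If $E/\Q$ has complex multiplication by an order in the imaginary quadratic field $K$, we put $W(E)=\Res_{K/\Q}E_K$.

\begin{lemma}\label{weil}
Let $A/\Q$ be isogenous to $E_0^2$. At most one class of principal polarizations on $A$ is that of a Weil restriction. There is one if and only if $A\simeq W(E)$ for some $E/\Q$ with complex multiplication. If $\End E_{\bar\Q}$ has discriminant $-d$, then $W(E)$ is of type $\cE_d$ for odd $d$, and of type $\cF_{d/4}$ for even $d$.
\end{lemma}

\begin{proof}
We begin with the last assertion. Let $O=\End E_{\bar\Q}$. Then $\End_\Q W(E)=O\oplus Ow$, where $\alpha\in O$ acts on $E_K\times E_K$ as $(\alpha,\bar\alpha)$ and $w$ exchanges the factors. As $w^2=1$ and $w\alpha=\bar\alpha w$, this is an order in $\M_2(\Q)$ of reduced discriminant $d$. If $d$ is odd, the type must therefore be $\cE_d$. If $d$ is even, all traces are even and the type is $\cF_{d/4}$.

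Suppose that $(A,\theta)\simeq\Res_{K/\Q}C$ for a quadratic field $K$. The projection of $A_K=C\times C^s$ onto the first factor is an endomorphism defined over $K$ but not over $\Q$. So $\End_KE_0\ne\Z$, and $K$ is the field of complex multiplication of $E_0$.

The curve $C$ is isogenous to $E_0$ over $K$. It thus corresponds to a $G_K$-stable lattice in the one-dimensional $K$-vector space $V$, defined up to $K^*$. The order $O=\End C_{\bar\Q}$ has class number $[K(j(C)):K]=1$. Hence we may take this lattice to be $Ov$, where $v\ne0$ is a vector fixed by $\iota$, chosen once and for all. Since $\iota$ is conjugate-linear, $Ov$ is stable under $\iota$, and so under $G_\Q$. Therefore $C\simeq E_K$ with $E$ defined over $\Q$, and $A\simeq W(E)$.

Finally, $C$ is determined by $E_0$ and $O$, and $O$ is determined by the reduced discriminant of $\End_\Q A$. So the class of $\theta$ is unique.
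\end{proof}

Quadratic twisting does not change the type, $\tau$ or $\sigma$, and it commutes with the formation of $W(E)$.

\begin{lemma}\label{unique}
Up to quadratic twist, there is exactly one surface over $\Q$ of type $\cF_7$, and exactly one of type $\cE_n$ for each $n=14,15,17,19,21,27,43,67,163$. There are exactly two of type $\cE_{11}$, one with and one without complex multiplication.
\end{lemma}

\begin{proof}
A rational point of $X_0(n)$ with $j\ne0,1728,\infty$ determines the isogeny $E\to E'$ up to quadratic twist. The Atkin--Lehner matrices normalize $\cE_n$, so the corresponding involutions do not change the surface $A_{\cE_n}=E\times E'$. The assertions on $\cE_n$ now follow from (c).

Let $A_\cO$ be of type $\cF_7$. By the end of the proof of Lemma \ref{orders}, $\cO_2$ is conjugate to the ring of elements of even trace in $\cE_2\otimes\Z_2$. Hence $\cO$ is the ring of elements of even trace in an order $\cO'$ conjugate to $\cE_{14}$. The surface $A_{\cO'}$ is defined over $\Q$ and is of type $\cE_{14}$. It determines $E_0$ up to isogeny, and it determines $\cO'\subset\End V$ as the left order of its lattice. So it determines $A_\cO$. Since $A_{\cO'}$ is unique up to quadratic twist, so is $A_\cO$.
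\end{proof}

\subsection{The number of curves with a given Jacobian}

\begin{theorem}\label{table}
Let $A/\Q$ be principally polarizable and isogenous over $\Q$ to the square of an elliptic curve. The following table gives $\pi(A)$ and the number $m(A)$ of classes of product polarizations over $\Q$.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Type & $\pi$ & $m$\\ \hline
$\cE_n$, \ $n=1,2,4$ & $1$ & $1$\\
$\cE_n$, \ $n=3,5,7,8,9,13,16,25,37$ & $2$ & $1$\\
$\cE_n$, \ $n=6,10,12,18$ & $2$ & $2$\\
$\cE_n$, \ $n=11,17,19,27,43,67,163$ & $3$ & $1$\\
$\cE_{14}$ & $3$ & $2$\\
$\cE_{15}$, $\cE_{21}$ & $4$ & $2$\\
$\cF_1$, $\cG_1$ & $1$ & $0$\\
$\cF_2$, $\cF_3$, $\cF_4$, $\cF_5$, $\cF_9$, $\cG_3$, $\cG_7$ & $2$ & $0$\\
$\cF_7$ & $3$ & $0$\\ \hline
\end{tabular}
\end{center}
We have $\sigma(A)=m(A)+1$ if $A$ is isomorphic to some $W(E)$, and $\sigma(A)=m(A)$ otherwise.
\end{theorem}

\begin{proof}
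The list of types is Proposition \ref{list}, and the last assertion is Lemma \ref{weil}. It remains to apply Proposition \ref{count}.

Every binary lattice of determinant $n$ has a unique Gram matrix $[a,b,c]=\mat abbc$ with $0\le2b\le a\le c$. It satisfies $ac=n+b^2$ and $3b^2\le n$, and the lattice has an orthogonal basis if and only if $b=0$. For $n\in S$, there are two lattices with $b=0$ when $n=6,10,12,14,15,18,21$, and one otherwise. There are none with $b>0$ when $n=1,2,4,6,10,12,18$. For the other $n$, those with $b>0$ are:
$$
\begin{array}{r|l@{\qquad}r|l}
3&[2,1,2]&17&[2,1,9],\ [3,1,6]\\
5&[2,1,3]&19&[2,1,10],\ [4,1,5]\\
7&[2,1,4]&21&[2,1,11],\ [5,2,5]\\
8&[3,1,3]&25&[2,1,13]\\
9&[2,1,5]&27&[2,1,14],\ [4,1,7]\\
11&[2,1,6],\ [3,1,4]&37&[2,1,19]\\
13&[2,1,7]&43&[2,1,22],\ [4,1,11]\\
14&[3,1,5]&67&[2,1,34],\ [4,1,17]\\
15&[2,1,8],\ [4,1,4]&163&[2,1,82],\ [4,1,41]\\
16&[4,2,5]&&
\end{array}
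$$
This gives the entries for $\cE_n$, $\cF_2$ and $\cF_4$.

Consider $\cF_n$ with $n=1,3,5,7,9$. An odd lattice has exactly one nonzero class of even norm modulo $2$, so it contributes one polarization. The only lattices which are not odd are $[2,1,2]$ and $[2,1,4]$. The isometries of $[2,1,2]$ are transitive on the three nonzero classes, so it contributes one. In $[2,1,4]$ the only vectors of norm $2$ are the first basis vector and its negative, and the reflection in this vector exchanges the other two classes. So it contributes two.

For $\cG_n$ with $n=1,3,7$, the only odd lattice is $[1,0,n]$. If $n=1$, an isometry exchanges the two cyclic orderings. If $n=3$ or $7$, all isometries are trivial modulo $2$, and there are two classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{pairs}]
We may assume that $A$ is principally polarizable. If $A$ is not isogenous to a square, then $\pi(A)\le2$ by Lemma \ref{easy}, and Theorem \ref{rm} decides when $\tau(A)=2$. Otherwise Theorem \ref{table} applies. Among the types with $\pi\le2$, it gives $\tau=2$ exactly in case (2) of the corollary.

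The types with $\pi\ge3$ are those of Lemma \ref{unique}, and they account for twelve surfaces up to quadratic twist. Elliptic curves over $\Q$ with complex multiplication of discriminant $-d$ exist exactly for
$$d=3,4,7,8,11,12,16,19,27,28,43,67,163.$$
By Lemmas \ref{weil} and \ref{unique}, seven of the twelve surfaces are of the form $W(E)$. They are the surface of type $\cF_7$, for which $d=28$ and $j(E)=255^3$, the surface of type $\cE_{11}$ with complex multiplication, and those of type $\cE_n$ for $n=19,27,43,67,163$. The other five are not of this form. Theorem \ref{table} now yields the table of Theorem \ref{main}. This proves the bounds $\tau\le2$ and $\sigma\le2$, as well as the corollary.

It remains to realize the pairs with $\tau+\sigma\le2$. The surfaces of types $\cE_1$, $\cG_1$, $\cE_5$, $\cE_6$ and $\cF_5$ give $(0,1)$, $(1,0)$, $(1,1)$, $(0,2)$ and $(2,0)$. For $(0,0)$, take nonisogenous curves $E_1,E_2$ over $\Q$ with rational points $P_1,P_2$ of order two, and let $A=(E_1\times E_2)/\langle(P_1,P_2)\rangle$. A principal polarization on $A$ would pull back to a polarization $\diag(m_1,m_2)$ with $m_1m_2=2$ which kills $(P_1,P_2)$. This is impossible.
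\end{proof}

\section{Explicit examples}\label{examples}

\subsection{A Weil restriction of $\GL_2$-type which is not a Jacobian}

Let $K=\Q(\sqrt{-2})$ and
$$E:\ y^2=x^3+\beta,\qquad\beta=2-5\sqrt{-2}.$$
The element $u=1+\sqrt{-2}$ has norm $3$ and satisfies $u^6\beta=-27\beta^s$. The standard $3$-isogeny from $E^s$ to $y^2=x^3-27\beta^s$ preserves $dx/y$. Composing it with $(x,y)\mapsto(x/u^2,y/u^3)$ gives an isogeny $\mu:E^s\to E$ over $K$ with $\mu^*(dx/y)=u\,dx/y$. Hence $\mu\mu^s=3$. Since $K\ne\Q(\sqrt{-3})$, we have $\End_KE=\Z$, and $A=\Res_{K/\Q}E$ has $\End_\Q A=\Z[\sqrt3]$.

This order has no unit of norm $-1$, so by \cite[Theorem 1.1]{GGR} the surface $A$ would be a Jacobian. Theorem \ref{rm}(ii) gives instead $(\tau,\sigma)=(0,2)$. This agrees with the theorem of Hayashida and Nishi \cite{HN} that the square of the curve with $j=0$ is not a Jacobian even over $\C$.

\subsection{An infinite family without complex multiplication}

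Let $K=\Q(\sqrt{-2})$ again. The Fricke involution of $X_0(6)$ is $t\mapsto72/t$. Infinitely many $t\in K$ have norm $72$, and all but finitely many of them define a curve $E/K$ without complex multiplication. For such a curve there is a cyclic isogeny $\mu:E^s\to E$ of degree $6$ over $\bar\Q$, unique up to sign.

Let $\omega$ be an invariant differential on $E$ over $K$, and write $\mu^*\omega=u\,\omega^s$. The uniqueness of $\pm\mu$ gives $u^2\in K$. The composite of $\mu$ with a conjugate isogeny $E\to E^s$ is $\pm6$, so $\Norm_{K/\Q}(u^2)=36$. Quadratic twists of $E$ multiply $u^2$ by the elements $\gamma^s/\gamma$ with $\gamma\in K^*$. By Hilbert's Theorem 90 we can therefore arrange that $u=2+\sqrt{-2}$. Then $\mu$ is defined over $K$ and $\mu\mu^s=6$.

The surface $\Res_{K/\Q}E$ has endomorphism ring $\Z[\sqrt6]$, with fundamental unit $5+2\sqrt6$. By Theorem \ref{rm}(i) it has $(\tau,\sigma)=(0,2)$. It is thus the Weil restriction of two elliptic curves which are neither isomorphic nor conjugate. So Proposition 3.7 and Corollary 3.8 of \cite{GGR} also need to be corrected; we have used neither of them.

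\subsection{Four curves with the same Jacobian over a real quadratic field}

Let $E\to E'$ be a cyclic isogeny of degree $6$ over $\Q$ corresponding to $t=1$. Then $j(E)=889^3/72900$ is not an integer, so $E$ has no complex multiplication. Since $r_6(1)=10/9$, the ratio $\Delta'/\Delta$ is a square in $k=\Q(\sqrt{10})$, and we obtain a surface $A/k$ of type $\cF_6$. By Proposition \ref{count}, $\pi(A)=2\ell(6)=4$. All endomorphisms of $A$ are defined over $k$, and $\cF_6$ has no nontrivial idempotents, so none of these polarizations is split. Hence $\tau(A)=4$, and the bound of Theorem \ref{main} does not extend to real quadratic fields.

\end{document}
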